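\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\HH{\mathbb H}
\newcommand\OO{\mathcal O}
\newcommand\Hc{\mathcal H}
\newcommand\Zc{\mathcal Z}
\newcommand\Kc{\mathcal K}
\newcommand\Mc{\mathcal M}
\newcommand\Gc{\mathcal G}
\newcommand\Rf{\mathfrak R}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\coker{coker}

\title{The implicit equation of a multigraded hypersurface\\ with arbitrary base locus}
\author{Claude}
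\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi:X\dashrightarrow\PP^{d+1}$ be a generically finite map from a complete toric variety of dimension $d$, given by forms of degree $\gamma$ in the Cox ring, and let $H$ be the equation of its image. We assume nothing about the base locus or the characteristic. We show that $H^{\deg\phi}$ divides the largest nonzero minors of the matrix of linear syzygies of degree $\mu$, in all the degrees where this was known for finitely many almost complete intersection base points. When $\mu-d\gamma-K_X$ is big, we remove the extraneous factor: the syzygies with coefficients in a suitable subspace form a matrix that drops rank exactly on the image, and the gcd of its maximal minors is $H^{\deg\phi}$. We also express $H$ as a quotient of two explicit gcds of minors. The range of the second result is optimal on projective space. For every $d\ge3$ we show that it cannot be extended to all the degrees of the first.
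\end{abstract}

\section{Introduction}

Passing from a parametrization of a hypersurface to its equation is an old problem of elimination theory, which geometric modeling has kept current. Resultants solve it in the absence of base points, but vanish identically in their presence. Sederberg and Chen \cite{SC} proposed to use the syzygies of the parametrization instead. Bus\'e and Jouanolou \cite{BJ} explained this method through approximation complexes, and their approach was developed in \cite{BC,BCJ,BDD,Bot}.

Let $X$ be a complete toric variety of dimension $d=n-1$ with Cox ring $R$. Let $f_0,\dots,f_n\in R_\gamma$ define a generically finite map $\phi:X\dashrightarrow\PP^n$, and put $I=(f_0,\dots,f_n)$. We write $\Hc$ for the closed image and $H\in k[T_0,\dots,T_n]$ for its irreducible equation. A syzygy $\sum a_if_i=0$ with $a_i\in R_\mu$ gives a \emph{moving hyperplane} $\sum a_iT_i$. A basis of these, expanded in a basis of $R_\mu$, forms the columns of a matrix $M_\mu$ of linear forms. This is the first map of the strand $(\Zc_\bullet)_\mu$ of the approximation complex. Botbol \cite[Thm.~5.5]{Bot} proved that
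\[
\det((\Zc_\bullet)_\mu)=H^{\deg\phi}\cdot G
\]
for $\mu$ outside an explicit region $\Rf_B(\gamma)$, provided that the base locus is finite and locally an almost complete intersection. The extraneous factor $G$ appears at base points that are not complete intersections. At worse base points, $M_\mu$ may fail to have full row rank in every degree.

Some one-dimensional base loci are treated in \cite{BBCY}, for dominant maps from threefolds. The closest work to ours is that of Chen and Wang \cite{CW}, who follow an idea of \cite{ZSCC}. They assume that the base locus is finite and lies in the smooth locus of a simplicial $X$. They restrict the coefficients of the syzygies to an ideal $J\supset I$ such that, at each base point, $IJ=I'J$ for some $I'\subset I$ with $d$ generators. When such a $J$ exists they obtain $H^{\deg\phi}$ with no extraneous factor, and they prove that it always exists for $d=2$. For $d\ge3$ it need not exist (Remark~\ref{remCW}).

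In this article the base locus may have any dimension and any scheme structure, $X$ may be singular, and the characteristic is arbitrary. For a matrix $M$ of rank $r$, let $\Delta(M)$ be the gcd of its $r\times r$ minors. When $(\Zc_\bullet)_\mu$ is acyclic and has a determinant, that determinant is $\Delta(M_\mu)$. Put
\[
\Rf(\gamma)=\{\mu:\ H^i(X,\OO_X(\mu-i\gamma))\neq0\ \text{for some } i\ge1\}\subset\Rf_B(\gamma).
\]
Theorem~\ref{thmA} states that
\[
\Delta(M_\mu)=H^{\deg\phi}\cdot G\qquad\text{for every }\phi\text{ and every }\mu\notin\Rf(\gamma).
\]

Our main result, Theorem~\ref{thmB}, removes $G$. Suppose that $\mu-d\gamma-K_X$ is big, as it always is for $\mu=d\gamma$. Then there is a subspace $W\subset R_\mu$ such that the matrix $M_W$ of moving hyperplanes with coefficients in $W$ has full row rank exactly off $\Hc$, and
\[
\Delta(M_W)=H^{\deg\phi}.
\]
In characteristic zero the corresponding subcomplex of $(\Zc_\bullet)_\mu$ is moreover acyclic. The theorem holds in a somewhat larger range, given in Definition~\ref{defAdm}. It yields a formula in which $W$ no longer appears (Corollary~\ref{corQ}): if $f_0\ne0$, then
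\[
H=\frac{\Delta(M_{d\gamma})}{\Delta(M_{d\gamma}\,|\,f_0^{\,d})},
\]
where the bar adjoins the column of coefficients of $f_0^d$.

For forms of degree $\delta$ on $\PP^d$, the range of Theorem~\ref{thmB} is $\mu\ge d(\delta-1)$. This is the whole complement of $\Rf(\gamma)$, and it is optimal. One would like such a $W$ for every $X$ and every $\mu\notin\Rf(\gamma)$. Theorem~\ref{thmC} shows that this is false in each dimension $d\ge3$, even under Botbol's hypotheses. We do not determine the exact set of degrees in which $W$ exists on a general $X$, and we do not prove acyclicity in positive characteristic.

Several ideas come from elsewhere. Theorem~\ref{thmA} is an analogue for syzygy matrices of a known property of the minors of B\'ezout matrices \cite{BEM}. Its proof separates isolated zeros from excess ones, a theme of \cite{EL2}. In characteristic zero, $W$ is cut out by an adjoint, or multiplier, ideal. The argument there combines the vanishing behind Skoda's theorem \cite{Lip,EL1} with the use of linear resolutions of direct images in elimination \cite{ES}. In positive characteristic, $W$ is modeled on the test ideals of \cite{BMS}, and we use the regularity of Frobenius direct images in the manner of \cite{Kee}.

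\section{Cox rings and moving hyperplanes}\label{secCox}

The field $k$ is algebraically closed, and $d\ge1$. Let $\Lambda=k[z_1^{\pm1},\dots,z_d^{\pm1}]$ be the coordinate ring of the torus of $X$, and $F$ its field of fractions. For $P\subset\mathbb R^d$, let $\Lambda(P)$ be the span of the monomials with exponent in $P$. A product of subspaces of $F$ means the span of the products of their elements.

We use \cite{CLS} for toric geometry. An invariant Weil divisor $D=\sum a_\rho D_\rho$ has the polytope
\[
P_D=\{u:\langle u,\eta_\rho\rangle\ge-a_\rho\text{ for all }\rho\},
\]
where the $\eta_\rho$ are the primitive generators of the rays. One has $R_{[D]}=H^0(X,\OO_X(D))=\Lambda(P_D)$. For $i\ge1$ one has $H^i(X,\OO_X(D))=H^{i+1}_B(R)_{[D]}$, where $B$ is the irrelevant ideal.

We fix invariant representatives of $\gamma$ and $\mu$, denoted by the same letters, and take $K_X=-\sum D_\rho$. None of these is assumed to be Cartier. The spaces $R_{\mu+j\gamma}$ thereby become subspaces of $\Lambda$, compatibly with multiplication. Note that $P_D+P_{D'}\subset P_{D+D'}$ and $R_\mu=\Lambda(\inte P_{\mu-K_X})$. A class is \emph{big} if its polytope has dimension $d$. For example, $-K_X$ is big, since $0\in\inte P_{-K_X}$. We put
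\[
Q=P_\gamma,\qquad V=\langle f_0,\dots,f_n\rangle\subset\Lambda(Q),\qquad S=k[T_0,\dots,T_n].
\]

\begin{defn}
For a subspace $W\subset R_\mu$, let $E_W=\bigoplus_{j\ge0}V^jW$ be the graded $S$-module on which $T_i$ acts as $f_i$. Let
\[
Z_i(W)=\ker\Big(\textstyle\bigwedge^iS_1\otimes W\to\bigwedge^{i-1}S_1\otimes VW\Big)
\]
be the cycles for the Koszul differential of the $f_i$. The Koszul differential of the $T_i$ makes the modules $\Zc_i(W)=Z_i(W)\otimes S(-i)$ into a complex $\Zc_\bullet(W)$. We write $M_W$ for the matrix of $\Zc_1(W)\to\Zc_0(W)$, and $N_W$ for its cokernel.
\end{defn}

For $W=R_\mu$ we recover $(\Zc_\bullet)_\mu$, $M_\mu$ and $N_\mu=\Sym_R(I)_\mu$. For any matrix $M$ over $S$ and any irreducible $\pi\in S$, the Smith normal form over $S_{(\pi)}$ gives
\begin{equation}\label{eqOrd}
\operatorname{ord}_\pi\Delta(M)=\text{length of the torsion submodule of }(\coker M)_{(\pi)}.
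\end{equation}
Equalities involving $\Delta$ are understood up to nonzero constants.

We compute orders along $H$ on a generic line. Renumber the $f_i$ so that $f_0\ne0$ and the first $d$ of the functions $\tau_i=f_i/f_0$, $1\le i\le n$, are algebraically independent. Let $\KK=k(t_1,\dots,t_d)$. Make $\KK[t]$ an $S$-algebra by
\[
(T_0,\dots,T_n)\mapsto(1,t_1,\dots,t_d,t),
\]
and write $N^\KK=N\otimes_S\KK[t]$. The image $h$ of $H$ is irreducible in $\KK[t]$. For $M$ homogeneous, $\operatorname{ord}_H\Delta(M)$ is the length of the $h$-primary torsion of $(\coker M)^\KK$. If $N$ is graded and killed by $H$, then $N^\KK$ is the stalk of its sheaf at the generic point of $\Hc$.

The field $F$ is a $\KK[t]$-algebra by $t_i\mapsto\tau_i$ and $t\mapsto\tau_n$. Since $\KK[t]/(h)=k(\Hc)$, we have an isomorphism of $\KK[t]$-modules
\begin{equation}\label{eqF}
F\cong(\KK[t]/(h))^{\deg\phi}.
\end{equation}
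The inclusion $W\subset F$ induces a $\KK[t]$-linear map $\ev:N_W^\KK\to F$.

\section{Koszul complexes along the generic line}

Put $g_i=f_i-t_if_0\in\KK\otimes R_\gamma$ for $1\le i\le d$. For $\nu\in\{\mu,\mu+\gamma\}$, let $\Kc(\nu)$ be the Koszul complex of $g_1,\dots,g_d$ on $X_\KK$, with the term $\bigwedge^i\KK^d\otimes\OO(\nu-i\gamma)$ in cohomological degree $-i$. Write $\HH(\nu)=\HH^0(X_\KK,\Kc(\nu))$ for its hypercohomology, and
\[
\epsilon_\nu:\KK\otimes R_\nu\to\HH(\nu)
\]
for the natural map. This complex may be far from exact along the base locus, but we will not need to know its homology there.

By Section~\ref{secCox}, $\Rf(\gamma)=\bigcup_{i\ge1}(\operatorname{Supp}H_B^{i+1}(R)+i\gamma)$. This is the first term of the union that defines $\Rf_B(\gamma)$ in \cite{Bot}, and it also occurs in \cite{CW}.

\begin{lem}\label{lemKos}
If $\mu\notin\Rf(\gamma)$, then $\epsilon_\mu$ is surjective and $\ker\epsilon_{\mu+\gamma}=\sum_{i=1}^d g_i\,(\KK\otimes R_\mu)$.
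\end{lem}
\begin{proof}
Use the spectral sequence with $E_1^{-i,j}=\bigwedge^i\KK^d\otimes_k H^j(X,\OO(\nu-i\gamma))$, which converges to the hypercohomology of $\Kc(\nu)$. For $\nu=\mu$, the terms $E_1^{-i,i}$ with $i\ge1$ vanish, which gives surjectivity. For $\nu=\mu+\gamma$, the differential into $E_r^{0,0}$ starts from a subquotient of $\bigwedge^r\KK^d\otimes H^{r-1}(X,\OO(\mu-(r-1)\gamma))$. This vanishes for $r\ge2$, so the kernel is the image of the first differential.
\end{proof}

\begin{lem}\label{lemSplit}
There are $\KK$-linear maps $\iota_\nu:F\to\HH(\nu)$ and $r_\nu:\HH(\nu)\to F$ with the following properties.
\begin{enumerate}
\item $r_\nu\iota_\nu=\mathrm{id}$, and $r_\nu\epsilon_\nu$ is induced by the inclusion $R_\nu\subset F$.
\item $f\cdot\iota_\mu(u)=\iota_{\mu+\gamma}(fu)$ for all $f\in R_\gamma$ and $u\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega=\operatorname{Spec}\Lambda[1/f_0]$. The zero scheme $\Gamma$ of the $g_i$ in $\Omega_\KK$ has coordinate ring $\KK\otimes_{k[\tau_1,\dots,\tau_d]}\Lambda[1/f_0]$. This is a domain, algebraic over $\KK$, with fraction field $F$, so it equals $F$. Hence $\Gamma$ is a closed point of $X_\KK$. Its maximal ideal is generated by the $d$ elements $g_i$ in a regular local ring of dimension $d$. So $\Kc(\nu)$ restricts on $\Omega_\KK$ to a resolution of $\OO_\Gamma$.

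By excision, the composite
\[
\HH^0_\Gamma(X_\KK,\Kc(\nu))\to\HH(\nu)\to\HH^0(\Omega_\KK,\Kc(\nu))=F
\]
is an isomorphism. Use it to identify the first group with $F$, and let $\iota_\nu$ and $r_\nu$ be the two arrows. Property (2) holds because multiplication by $f$ is a morphism of complexes $\Kc(\mu)\to\Kc(\mu+\gamma)$.
\end{proof}

\section{Approximation complexes with restricted coefficients}

We now construct the subspace $W$. We begin with two standard facts.

\begin{lem}\label{lemLin}
\begin{enumerate}
\item Let $\Gc$ be a coherent sheaf on $\PP^n$ with $H^i(\Gc(-i))=0$ for all $i\ge1$. Then $\bigoplus_{j\ge0}H^0(\Gc(j))$ is generated in degree $0$ and has a linear free resolution.
\item If $E_W$ has a linear free resolution, then $\Zc_\bullet(W)$ is a free resolution of $E_W$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement is the theory of Castelnuovo--Mumford regularity \cite[Ch.~4]{Eis}.

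For the second, take the Koszul complex of the elements $1\otimes T_i-T_i\otimes1$ on $E_W\otimes_kS$. It resolves $E_W$ by graded free $S$-modules, and it contains $\Zc_\bullet(W)$ as a subcomplex. After tensoring with $k$, this inclusion induces on homology the inclusions
\[
Z_i(W)=\operatorname{Tor}_i^S(E_W,k)_i\subset\operatorname{Tor}_i^S(E_W,k).
\]
These are equalities by linearity. By the graded Nakayama lemma, the inclusion of complexes is a quasi-isomorphism.
\end{proof}

\begin{defn}\label{defAdm}
Put $\theta=0$ in characteristic zero and $\theta=1/p$ in characteristic $p$. We call $\mu$ \emph{admissible} if there is a rational polytope $P$ of dimension $d$ such that
\begin{enumerate}
\item[(A1)] $(d-1+\theta)Q+P\subset P_{\mu-K_X}$;
\item[(A2)] no real translate of $P$ is contained in $(1-\theta)Q$.
\end{enumerate}
\end{defn}

\begin{rem}\label{remBig}
Admissibility does not depend on the $f_i$. If $\alpha=\mu-d\gamma-K_X$ is big, then $\mu$ is admissible in every characteristic, with $P=(1-\theta)Q+P_\alpha$.
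\end{rem}

\begin{prop}\label{propW}
Let $\mu$ be admissible, with polytope $P$. There is a subspace $W$ with
\[
V^{d-1}\Lambda(\inte(P+\theta Q))\subset W\subset R_\mu
\]
such that $H\cdot N_W=0$ and $\ev:N_W^\KK\to F$ is an isomorphism. In characteristic zero, $\Zc_\bullet(W)$ is also acyclic.
\end{prop}

\subsection{Characteristic zero}

We use the Kawamata--Viehweg theorem \cite[Thm.~9.1.18]{Laz}. It says that if $A$ is a nef and big $\mathbb Q$-divisor on a smooth projective variety $Y$, and its fractional part has simple normal crossing support, then $H^j(Y,K_Y+\lceil A\rceil)=0$ for $j>0$.

\begin{proof}[Proof of Proposition~\ref{propW} in characteristic zero]
Let $X'$ be a smooth projective toric variety whose fan refines both the fan of $X$ and the normal fan of $P$. The polytope $P$ defines a nef and big invariant $\mathbb Q$-divisor on $X'$. Choose a birational morphism $Y\to X'$, with $Y$ smooth and projective, such that $\phi$ extends to a morphism $\psi:Y\to\PP^n$ and the preimage $D$ of the toric boundary has simple normal crossings. Let $A$ be the pullback of that $\mathbb Q$-divisor to $Y$.

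Let $K_Y$ be the divisor of the form $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$. Let $\OO_Y(L)\cong\psi^*\OO(1)$ be the subsheaf of $F$ generated by $V$. Define
\[
\Mc=\OO_Y\big(K_Y+(d-1)L+\lceil A\rceil\big)\subset F,\qquad W=H^0(Y,\Mc).
\]

\emph{The two inclusions.} Write $\mu=\sum a_\rho D_\rho$. Along the strict transform of $D_\rho$, the coefficient of $K_Y+(d-1)L+A$ is at most
\[
-1-(d-1)\min_Q\eta_\rho-\min_P\eta_\rho.
\]
By (A1) this is at most the integer $a_\rho$, and the bound survives rounding up. Along the other prime divisors of $X$ the coefficient is at most $0$. Hence $W\subset R_\mu$.

If $u\in\inte P$ is a lattice point, then $\operatorname{div}(z^u)+A$ is effective with support $D$. A logarithmic form has at most simple poles, so $K_Y\ge-D$ for $D$ reduced. Thus $z^u$ is a section of $K_Y+\lceil A\rceil$, and $V^{d-1}z^u\subset W$.

\emph{Vanishing.} By Kawamata--Viehweg, $H^j(Y,\Mc(mL))=0$ for $j>0$ and $m\ge1-d$. Taking $m\gg0$ shows that $R^j\psi_*\Mc=0$ for $j>0$. Therefore $\Gc=\psi_*\Mc$ satisfies
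\[
H^i(\Gc(-i))=H^i(Y,\Mc(-iL)),
\]
and this group vanishes for $1\le i\le d-1$ and for $i>d$.

For $i=d$ it is dual to $H^0(Y,L-\lceil A\rceil)$. Suppose that $a$ is a nonzero element of this space, and choose $m>0$ such that $mP$ is a lattice polytope. Then
\[
a^m\Lambda(mP)\subset H^0(Y,mL)\subset H^0(X,\OO_X(m\gamma))=\Lambda(mQ).
\]
So $a^m$ is a Laurent polynomial, and each of its exponents $u$ satisfies $u/m+P\subset Q$. This contradicts (A2).

\emph{Conclusion.} By Lemma~\ref{lemLin}, the module $\bigoplus_{j\ge0}H^0(\Gc(j))$ equals $E_W$ and is resolved by $\Zc_\bullet(W)$. So $N_W=E_W$. This module is killed by $H$, and the stalk of $\Gc$ at the generic point of $\Hc$ is $F$.
\end{proof}

\begin{rem}
Suppose that $X$ is smooth and projective, that $\beta=\mu-(d-1)\gamma-K_X$ is nef, and that $P=P_\beta$. Then $W=H^0(X,\OO_X(\mu)\otimes\mathcal J(\mathcal I^{d-1}))$, where $\mathcal I$ is the base ideal sheaf and $\mathcal J$ denotes the multiplier ideal.
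\end{rem}

\subsection{Positive characteristic}

Here $k$ has characteristic $p$, and $q=p^e$. We replace Kawamata--Viehweg vanishing by Serre vanishing after a Frobenius twist.

\begin{lem}\label{lemFrob}
Let $\lambda\in\{0,1/p\}$. Let $P'$ be a $d$-dimensional polytope with vertices in $\ZZ[1/p]^d$, no translate of which lies in $(1-\lambda)Q$. Put
\[
U=V^{(d-1+\lambda)q+c}\Lambda(qP'),\qquad E=\bigoplus_{j\ge0}V^{jq}U,
\]
and let $s\in S$ act on $E$ by multiplication by $s(f_0,\dots,f_n)^q$. Suppose that $c$ is large enough, and that $q$ is large in terms of $c$. Then $E$ is generated by $U$ with linear relations, and $E^\KK=F$, with $\KK[t]$ acting through $q$-th powers.
\end{lem}
\begin{proof}
Choose a power $q_0$ of $p$ such that $q_0P'$ is a normal lattice polytope. The monomials of $q_0P'$ and the $f_i$ define a rational map from the torus to a product $\PP^N\times\PP^n$. Its closed image $Y$ has function field $F$. Let $\psi:Y\to\PP^n$ be the second projection, and regard the sheaves $\OO_Y(a,b)$ as subsheaves of $F$. By the bigraded form of Serre's theorem, there is $c_0$ such that for all $a,b\ge c_0$,
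\[
H^0(\OO_Y(a,b))=\Lambda(aq_0P')V^b,\qquad H^j(\OO_Y(a,b))=0\quad(j>0).
\]
Take $c\ge c_0$ and $q\ge c_0q_0$. Set
\[
\Mc=\OO_Y\big(q/q_0,\,(d-1+\lambda)q+c\big),\qquad\Gc=\mathrm{Fr}^e_*\psi_*\Mc,
\]
where $\mathrm{Fr}$ is the absolute Frobenius of $\PP^n$. Then $E=\bigoplus_{j\ge0}H^0(\Gc(j))$, and the stalk of $\Gc$ at the generic point of $\Hc$ is $F$.

As before, $R^j\psi_*\Mc=0$ for $j>0$. So $H^i(\Gc(-i))=H^i(Y,\Mc(0,-iq))$, which vanishes for $1\le i\le d-1$ and for $i>d$. For $i=d$ it is dual to
\[
\operatorname{Hom}\big(\OO_Y(q/q_0,\,c-(1-\lambda)q),\,\omega_Y\big).
\]
The dualizing sheaf $\omega_Y$ is torsion free of rank one. So it embeds in $\OO_Y(c_1,c_1)$ for some $c_1\ge c+c_0$ independent of $q$. A nonzero homomorphism therefore gives $a\in F^*$ with
\[
a\,\Lambda(qP')\subset\Lambda\big(c_1q_0P'+((1-\lambda)q+c_1-c)Q\big).
\]
Then a translate of $P'$ lies within distance $O(1/q)$ of $(1-\lambda)Q$. By compactness this is impossible for large $q$. Lemma~\ref{lemLin}(1) now applies to $\Gc$.
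\end{proof}

\begin{proof}[Proof of Proposition~\ref{propW} in characteristic $p$]
Choose $d$-dimensional polytopes $P_0$ and $P_1$ with vertices in $\ZZ[1/p]^d$ as follows. Take $P_0\subset\inte P$ so close to $P$ that it still satisfies (A2). Take $P_1$ with
\[
P_0+\theta Q\subset P_1\subset\inte(P+\theta Q)
\]
and such that $\inte P_1$ contains all the lattice points of $\inte(P+\theta Q)$. No translate of $P_1$ lies in $Q$, as one sees by cancelling the Minkowski summand $\theta Q$. So, for common values of $c$ and $q\gg0$, Lemma~\ref{lemFrob} applies to both
\[
U_0=V^{(d-1)q+q/p+c}\Lambda(qP_0)\qquad\text{and}\qquad U_1=V^{(d-1)q+c}\Lambda(qP_1).
\]

We have $F=\bigoplus F^qz^u$, where $u$ runs over $\{0,\dots,q-1\}^d$ and $F^q$ is the subfield of $q$-th powers. Define the Cartier operator $C:F\to F$ by $C(\sum a_u^qz^u)=a_0$. It satisfies $C(b^qa)=b\,C(a)$, and on Laurent polynomials it is given by $C(\sum c_uz^u)=\sum c_{qu}^{1/q}z^u$. Set
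\[
W=C(U_1).
\]

\emph{The two inclusions.} The exponents of the elements of $W$ lie in $(d-1)Q+P_1+(c/q)Q$. By (A1), this set is contained in $\inte P_{\mu-K_X}$ for large $q$. Hence $W\subset R_\mu$.

Next, let $v\in V^{d-1}$, let $u\in\inte P_1$ be a lattice point, and let $w$ be a vertex of the Newton polytope of $f_0$. For large $q$ we have $v^qf_0^cz^{qu-cw}\in U_1$, and $C(f_0^cz^{-cw})$ is a nonzero constant. Hence $vz^u\in W$.

\emph{Annihilation.} Let $E$ be the module of Lemma~\ref{lemFrob} generated by $U_1$. A linear relation $\sum f_i^qa_i=0$ with $a_i\in U_1$ gives the syzygy $\sum f_iC(a_i)=0$. Since $E$ is presented by such relations, $C$ induces a surjection $E\to N_W$. As $H$ kills $E$, it kills $N_W$.

\emph{The generic stalk.} The composite
\[
F=E^\KK\twoheadrightarrow N_W^\KK\xrightarrow{\ \ev\ }F
\]
is $C$, which is surjective. The elements of $U_1\cap\ker C$ map to zero in $N_W$. So it suffices to show that they span $\ker C$ over $\KK[t]$, acting through $q$-th powers.

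For $1\le i\le d$ and $0\le l<e$, let $\partial_{i,l}$ be the $F^q$-linear endomorphism of $F$ that multiplies $z^u$, for $u\in\{0,\dots,q-1\}^d$, by the digit of $p^l$ in the base $p$ expansion of $u_i$. Then
\[
\ker C=\bigoplus_{u\ne0}F^qz^u=\sum_{i,l}\partial_{i,l}(F).
\]
By Lucas' theorem, for $a\in\Lambda$ the element $\partial_{i,l}(a)$ is the coefficient of $\varepsilon^{p^l}$ in $a(z_1,\dots,(1+\varepsilon)z_i,\dots,z_d)$. This substitution is a ring homomorphism, and it does not enlarge supports.

Apply it to a generator of $U_0$, that is, to a product of $(d-1)q+q/p+c$ elements of $V$ and one element of $\Lambda(qP_0)$. Since $p^l\le q/p$, each term of the coefficient of $\varepsilon^{p^l}$ leaves at least $(d-1)q+c$ of the factors from $V$ unchanged. The other $q/p$ of them remain in $\Lambda(Q)$. Therefore
\[
\partial_{i,l}(U_0)\subset V^{(d-1)q+c}\Lambda\big(qP_0+(q/p)Q\big)\cap\ker C\subset U_1\cap\ker C.
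\]
By Lemma~\ref{lemFrob}, $U_0$ spans $F$ over $\KK[t]$. The $\partial_{i,l}$ are $\KK[t]$-linear, so the spaces $\partial_{i,l}(U_0)$ span $\ker C$.
\end{proof}

\section{Implicitization with arbitrary base locus}

Throughout this section, $\phi:X\dashrightarrow\PP^{d+1}$ is any generically finite map given by elements of $R_\gamma$.

\begin{thm}\label{thmA}
Let $\mu\notin\Rf(\gamma)$, and let $r$ be the rank of $M_\mu$. Then
\[
\Delta(M_\mu)=H^{\deg\phi}\cdot G
\]
for some nonzero $G\in S$. Moreover, $M_\mu$ has rank at most $r-\deg\phi$ at every point of $\Hc$.
\end{thm}
\begin{proof}
We construct a $\KK[t]$-linear section of $\ev:N_\mu^\KK\to F$. By Lemma~\ref{lemKos}, there is a $\KK$-linear map $\sigma:F\to\KK\otimes R_\mu$ with $\epsilon_\mu\sigma=\iota_\mu$. For $u\in F$, Lemma~\ref{lemSplit}(2) gives
\[
\epsilon_{\mu+\gamma}\big(f_n\sigma(u)-f_0\sigma(\tau_nu)\big)=\iota_{\mu+\gamma}(f_nu-f_0\tau_nu)=0.
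\]
By Lemma~\ref{lemKos} again, there are $a_i\in\KK\otimes R_\mu$ with
\[
f_n\sigma(u)-f_0\sigma(\tau_nu)-\sum_{i=1}^da_i(f_i-t_if_0)=0.
\]
This is a $\KK$-linear combination of syzygies of degree $\mu$. Its moving hyperplane is
\[
T_n\sigma(u)-T_0\sigma(\tau_nu)-\sum_{i=1}^d a_i(T_i-t_iT_0),
\]
which becomes $t\sigma(u)-\sigma(\tau_nu)$ on the generic line. So $\sigma$ induces a $\KK[t]$-linear map $F\to N_\mu^\KK$. It is a section of $\ev$ by Lemma~\ref{lemSplit}(1).

Thus $F$ is a direct summand of $N_\mu^\KK$. By \eqref{eqF}, at least $\deg\phi$ entries of the Smith normal form of $M_\mu$ over $\KK[t]_{(h)}$ equal $h$. Both assertions follow.
\end{proof}

\begin{thm}\label{thmB}
Let $\mu$ be admissible; for instance, let $\mu-d\gamma-K_X$ be big. Then the subspace $W\subset R_\mu$ of Proposition~\ref{propW} has the following properties.
\begin{enumerate}
\item For $y\in\PP^{d+1}$, the matrix $M_W(y)$ has rank $\dim W$ if and only if $y\notin\Hc$.
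\item The gcd of the maximal minors of $M_W$ is $H^{\deg\phi}$.
\item In characteristic zero, $\Zc_\bullet(W)$ is acyclic and $\det(\Zc_\bullet(W))=H^{\deg\phi}$.
\end{enumerate}
\end{thm}
\begin{proof}
The module $N_W$ is killed by $H$, and $N_W^\KK\cong F$ is nonzero. So its support is exactly $\Hc$, which is (1). Statement (2) follows from \eqref{eqOrd} and \eqref{eqF}. For (3), the determinant of a free resolution of a torsion module is the gcd of the maximal minors of its first map \cite[App.~A, Thm.~34]{GKZ}.
\end{proof}

One can use the theorem without computing $W$, since a single element of $W$ is enough.

\begin{cor}\label{corQ}
Let $\mu$ be admissible and let $s\in W$ be nonzero. Then the annihilator in $S$ of the class of $s$ in $\Sym_R(I)$ is $(H)$, and
\[
\Delta(M_\mu)=H\cdot\Delta(M_\mu\,|\,s).
\]
In particular, this holds for $\mu=d\gamma$ and $s=f_0^d$.
\end{cor}
\begin{proof}
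The natural map $N_W\to N_\mu$ shows that $H$ kills $s$. Conversely, if $g\in S$ is homogeneous and kills $s$, then $g(f_0,\dots,f_n)s=0$, so $g\in(H)$. We get an exact sequence
\[
0\to S/(H)\to N_\mu\to\coker(M_\mu\,|\,s)\to0.
\]
Its first term is torsion, so the torsion submodules also form an exact sequence. The formula now follows from \eqref{eqOrd}.

For $\mu=d\gamma$, Remark~\ref{remBig} gives $P+\theta Q=Q+P_{-K_X}$. The interior of this polytope contains $Q$, so $V^d\subset W$.
\end{proof}

The matrices $M_\mu$ commute with extension of the ground field. So Theorem~\ref{thmA} and the case $s=f_0^d$ of Corollary~\ref{corQ} hold over every field.

\section{Products of projective spaces}

Let $X=\PP^{r_1}\times\dots\times\PP^{r_m}$, so that $d=\sum r_j$ and degrees lie in $\ZZ^m$.

\begin{cor}\label{corMulti}
Suppose that
\[
\mu_j>(d-1+\theta)\gamma_j-r_j-1\ \text{ for all }j,\qquad\mu_j\ge d\gamma_j-r_j\ \text{ for some }j.
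\]
Then Theorem~\ref{thmB} and Corollary~\ref{corQ} hold in degree $\mu$, with $W\supset(I^{d-1})_\mu$.
\end{cor}
\begin{proof}
Let $P$ be the polytope of the $\mathbb Q$-divisor $\mu-K_X-(d-1+\theta)\gamma$. It is a product of simplices of sizes $\mu_j+r_j+1-(d-1+\theta)\gamma_j>0$, and (A1) holds with equality. One of these sizes exceeds $(1-\theta)\gamma_j$, which gives (A2). Finally, $\Lambda(\inte(P+\theta Q))=R_{\mu-(d-1)\gamma}$.
\end{proof}

In characteristic zero, on $\PP^1\times\PP^1$ with $\gamma=(a,b)$, this covers all $\mu\ge(2a-1,b-1)$ and all $\mu\ge(a-1,2b-1)$. These are the degrees of \cite{Bot}. In every characteristic, on $\PP^d$ with $\gamma=\delta$, it covers all $\mu\ge d(\delta-1)$. The next lemma shows that no choice of $W$ does better there. For $W=R_j$ it is a case of the optimality result of \cite{BCJ}.

\begin{lem}\label{lemLow}
Let $f_0,\dots,f_{r+1}$ be forms of degree $\delta$ on $\PP^r$ without common zeros. Assume that they map $\PP^r$ birationally onto its image $\Hc$, as general forms do. Let $W$ be a nonzero space of forms of degree $j$ such that $M_W$ has rank $\dim W$ at some point. Then $j\ge r(\delta-1)$.
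\end{lem}
\begin{proof}
Fix a nonzero $s\in W$. Choose a general line and a general point $y$ on it. Take coordinates in which the line is $T_1=\dots=T_r=0$ and $y=(0:\dots:0:1)$. Then $\Gamma=V(f_1,\dots,f_r)$ consists of $\delta^r$ reduced points with distinct images, and $s$ vanishes at none of them. Neither does $f_0$, because $y\notin\Hc$.

The matrix $M_W$ has full row rank at $y$. This says that every element of $W$ is the last entry of a syzygy with coefficients in $W$, that is,
\[
f_{r+1}W\subset f_0W+\dots+f_rW.
\]
Hence $W|_\Gamma$ is stable under multiplication by $f_{r+1}/f_0$, a function that separates the points of $\Gamma$. Since $W|_\Gamma$ contains the nowhere vanishing element $s$, it has dimension $\delta^r$.

The Hilbert series of the complete intersection $\Gamma$ is $(1+x+\dots+x^{\delta-1})^r/(1-x)$. Its coefficients reach $\delta^r$ only from degree $r(\delta-1)$ on.
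\end{proof}

\section{Examples}

\subsection{Degrees in which the extraneous factor cannot be removed}

\begin{thm}\label{thmC}
For every $d\ge3$ there are a generically finite map $\phi:(\PP^1)^d\dashrightarrow\PP^{d+1}$ and a degree $\mu\notin\Rf_B(\gamma)$ with the following properties.
\begin{enumerate}
\item The base locus is one point, at which $I$ is generated by $d+1$ elements.
\item There is no subspace $W\subset R_\mu$ for which $M_W$ has rank $\dim W$ and $\Delta(M_W)=H^{\deg\phi}$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $(d-1)^d>d!$, we can choose $\delta\ge3$ with
\begin{equation}\label{eqCount}
\binom{(d-1)\delta}{d}>\delta^d.
\end{equation}
For $d=3$ one may take $\delta=6$. Let $a\ge d\delta$, and set
\[
\gamma=(a,\dots,a),\qquad\mu=(a-1,2a-1,\dots,da-1).
\]
Then $\dim R_\mu=d!\,a^d$. For $1\le l\le d$, the degree $\mu-l\gamma$ has a coordinate equal to $-1$. For $l\le0$ it is nonnegative. So $\OO(\mu-l\gamma)$ has no higher cohomology for any $l\le d$, and it follows that $\mu\notin\Rf_B(\gamma)$.

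\emph{The map.} Use affine coordinates $z_1,\dots,z_d$ with origin $o$. Let $f_0,\dots,f_d$ be general elements of $R_\gamma$ of order $\delta$ at $o$, and let $f_{d+1}=z_1^a$. The linear system of all elements of order at least $\delta$ has $o$ as its only base point. So $o$ is the only common zero of $f_0,\dots,f_d$.

The initial forms $\bar f_0,\dots,\bar f_d$ are general forms of degree $\delta$ in $d$ variables. They define a morphism $\bar\phi:\PP^{d-1}\to\PP^d$ as in Lemma~\ref{lemLow}. The ideal they generate contains all forms of degree $d(\delta-1)+1$. By Nakayama's lemma, $f_{d+1}\in(f_0,\dots,f_d)\OO_o$, which proves (1). Blowing up $o$ resolves $\phi$, and an intersection computation on the blowup gives
\[
\deg\phi\cdot\deg H=d!\,a^d-\delta^d>0.
\]
In particular, $\phi$ is generically finite.

\emph{The obstruction.} Suppose that $W$ is as in (2). The maximal minors of $M_W$ have degree $\dim W$, so
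\[
\dim W\ge d!\,a^d-\delta^d.
\]
Since $f_{d+1}\ne0$, the variable $T_{d+1}$ does not divide $\Delta(M_W)$. So $M_W$ has full row rank at some point $(y_0:\dots:y_d:0)$.

Let $j$ be the least order at $o$ of an element of $W$, and let $\bar W\neq0$ be the space of degree $j$ parts of the elements of $W$. Take a syzygy $\sum b_if_i=0$ with $b_i\in W$. Its part of degree $j+\delta$ is $\sum_{i\le d}\bar b_i\bar f_i=0$, because $a>\delta$. The vectors $\sum_{i\le d}y_ib_i$ span $W$, so the vectors $\sum_{i\le d}y_i\bar b_i$ span $\bar W$. Thus the matrix $M_{\bar W}$ of $\bar\phi$ has full row rank at $(y_0:\dots:y_d)$. Lemma~\ref{lemLow} gives $j\ge(d-1)(\delta-1)$.

There are $\binom{(d-1)\delta}{d}$ monomials of degree less than $(d-1)(\delta-1)$, and all of them belong to $R_\mu$. Therefore
\[
\dim W\le d!\,a^d-\binom{(d-1)\delta}{d},
\]
which contradicts \eqref{eqCount}.
\end{proof}

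\begin{rem}\label{remCW}
This map has no coefficient ideal in the sense of \cite{CW}. Suppose that $IJ=I'J$ in $\OO_o$, where $J\ne0$ and $I'\subset I$ has $d$ generators. Let $j$ be the order of $J$, and $\bar J$ its space of initial forms of degree $j$. The degree $\delta$ parts of the elements of $I'$ lie in a hyperplane of $\langle\bar f_0,\dots,\bar f_d\rangle$. Comparing terms of degree $j+\delta$ shows that $M_{\bar J}$ has full row rank at the corresponding point of $\PP^d$. Hence $j\ge(d-1)(\delta-1)>\delta$, and $J$ cannot contain $I$. Theorem~\ref{thmB} still applies to this map, for instance in degree $d\gamma$.
\end{rem}

\subsection{A common factor}

Theorem~\ref{thmA} does not assert that $G$ is prime to $H$. This can fail even for a single almost complete intersection base point, when $\Hc$ is a hyperplane.

\begin{exmp}
On $\PP^2$ take
\[
(f_0,f_1,f_2,f_3)=(x^2z+y^3,\ xyz,\ y^2z+x^3,\ 0).
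\]
The only base point is $o=(0:0:1)$, where $f_0,f_1,f_2$ minimally generate the square of the maximal ideal. So $H=T_3$ and $\deg\phi=9-4=5$.

The first three entries of every syzygy vanish at $o$. Hence evaluation at $o$ defines a map $N_\mu^\KK\to\KK[t]/(t)$. For $\mu\gg0$, this map and $\ev$ together send $N_\mu^\KK$ onto $\KK[t]/(t)\oplus F$. Since $T_3$ kills $N_\mu$, it follows that $T_3^6$ divides $\Delta(M_\mu)$. The subspace of Theorem~\ref{thmB} gives exactly $T_3^5$, and Corollary~\ref{corQ} gives $T_3$.
\end{exmp}

\end{document}
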